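\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tor}{\mathbb T}
\newcommand{\Hs}{\mathbb H}
\newcommand{\V}{\mathbb V}
\newcommand{\p}{\mathbb P}
\newcommand{\q}{\mathbb Q}
\newcommand{\E}{\mathsf E}
\renewcommand{\P}{\mathsf P}
\newcommand{\h}{{\rm H}}
\renewcommand{\div}{\mathrm{div}}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\KK}{\mathcal K}
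\newcommand{\PP}{\mathcal P}
\newcommand{\GG}{\mathscr G}
\newcommand{\g}{\mathfrak g}
\newcommand{\gb}{\overline{\mathfrak g}}
\newcommand{\X}{\mathfrak X}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\allowdisplaybreaks

\begin{document}

\title[Mixing for the primitive equations with transport noise]{Mixing for the primitive equations with eight modes of transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional primitive equations with steady forcing, in which the only randomness is an energy-conserving Stratonovich transport noise with turbulent pressure. We prove that there is a unique invariant measure, and that it attracts the law of every solution faster than any power of time. Eight explicit Fourier modes of noise suffice, for all viscosities, all smooth forces and arbitrarily small noise intensity. The proof uses the turbulent pressure in an essential way: because of it, the closed Lie algebra generated by the noise contains the rotations of every plane spanned by two trigonometric velocity fields.
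\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the long-time behaviour of the primitive equations, the hydrostatic model of the ocean and the atmosphere, in the presence of transport noise. Such a noise represents advection by unresolved eddies. It is put into the model in order to produce statistics, so one would like to know that these statistics eventually forget the initial state. We show that they do, however weak the noise and however large the Reynolds number.

Let $\Tor=\R/2\pi\Z$, $x=(x_\h,x_3)\in\Tor^2\times\Tor$ and $\nabla_\h=(\partial_1,\partial_2)$. We consider on $\Tor^3$ the system
\begin{equation}\label{eq:PE}
\begin{cases}
dv-\Delta_v v\,dt=\big[-\nabla_\h P-(u\cdot\nabla)v-f_0v^\perp+F_v\big]dt\\
\qquad\qquad\qquad\qquad\quad+\displaystyle\sum_{n\ge1}\big[(\phi_n\cdot\nabla)v-\nabla_\h\wt P_n\big]\circ d\beta^n_t,\\
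d\theta-\Delta_\theta\theta\,dt=\big[-(u\cdot\nabla)\theta+F_\theta\big]dt+\displaystyle\sum_{n\ge1}(\phi_n\cdot\nabla)\theta\circ d\beta^n_t,\\
\partial_3P+\kappa\theta=0,\qquad\partial_3\wt P_n=0,\qquad\div\,u=0.
\end{cases}
\end{equation}
Here $u=(v,w)$ is the velocity, with horizontal part $v$, and $\theta$ is the temperature. The pressure is $P$, and the $\wt P_n$ form the turbulent pressure. The operators
\[
\Delta_v=\nu_1\Delta_\h+\nu_2\partial_3^2,\qquad\Delta_\theta=\nu_3\Delta_\h+\nu_4\partial_3^2
\]
have arbitrary coefficients $\nu_j>0$, and $f_0,\kappa\in\R$ are the Coriolis and buoyancy parameters. The forces $F_v,F_\theta$ are deterministic and independent of time. The $\beta^n$ are independent Brownian motions and the $\phi_n$ are divergence-free vector fields. We impose the usual symmetry: $v$ and $P$ are even in $x_3$, while $w$ and $\theta$ are odd. This describes a layer $0<x_3<\pi$ with impermeable, stress-free walls held at zero temperature. The conserved mean of $v$ is set to zero.

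Global well-posedness of the \emph{deterministic} equations in $H^1$ is due to C.~Cao and E.S.~Titi \cite{CT07}, see also \cite{HK16}. For \emph{transport noise}, after a first result in \cite{BS21}, it was proved by A.~Agresti, M.~Hieber, A.~Hussein and M.~Saal \cite{AHHS1} with no smallness assumption. Their paper is our starting point. Extensions to a non-isothermal turbulent pressure and to rough noise are given in \cite{AHHS2,A23}. In \cite{AHHS1,AHHS2,A23} the horizontal components of the noise acting on $v$ do not depend on $x_3$.

The ergodic theory of the primitive equations has been developed for \emph{random forces}. Invariant measures were constructed in \cite{GHKVZ}. Uniqueness was shown for bounded forces in \cite{Ch14,B22,BGN}, and for non-degenerate white noise in \cite{A25}. Recently Q.~Lin, R.~Liu and K.~Lu \cite{LLL} proved exponential mixing for additive white noise on a few modes. This is the counterpart of the theorem of M.~Hairer and J.C.~Mattingly \cite{HM06} for the two-dimensional Navier--Stokes equations.

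These results do not apply to \eqref{eq:PE}. Transport noise is linear and unbounded in the unknown, it vanishes at the state of rest, and it is tangent to the energy spheres. In particular, it provides neither the constant vector fields from which the brackets in \cite{HM06,LLL} are built, nor the uniform non-degeneracy on low modes assumed for multiplicative noise in \cite{O08,FZ23}. A \emph{strong} transport noise is known to act like a large viscosity \cite{FL21}, and for McKean--Vlasov equations it can enforce unique ergodicity \cite{GGM}. A weak noise has no such effect on the size of the viscosity.

Our noise is built from four horizontal shear flows and four overturning cells:
\begin{equation}\label{eq:eight}
\begin{gathered}
(0,\cos x_1,0),\quad(0,\sin x_1,0),\quad(\cos x_2,0,0),\quad(\sin x_2,0,0),\\
(\cos x_1\cos x_3,0,\sin x_1\sin x_3),\quad(\sin x_1\cos x_3,0,-\cos x_1\sin x_3),\\
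(0,\cos x_2\cos x_3,\sin x_2\sin x_3),\quad(0,\sin x_2\cos x_3,-\cos x_2\sin x_3).
\end{gathered}
\end{equation}
The following is a special case of Theorems \ref{t:global} and \ref{t:mixing}.

\begin{maintheorem}[Simplified version]
Let $\phi_1,\dots,\phi_8$ be arbitrary non-zero multiples of the fields \eqref{eq:eight}, and let $\phi_n=0$ for $n>8$. Let $F_v$ be smooth, even in $x_3$ and of mean zero, and let $F_\theta$ be smooth and odd in $x_3$. Then \eqref{eq:PE} is globally well-posed in $H^1$ and has a \emph{unique} invariant probability measure $\mu$. For all initial data in $H^1$, all bounded Lipschitz functions $\Phi$ on $L^2$ and all $p\ge1$,
\[
\E\,\Phi(v_t,\theta_t)=\int\Phi\,d\mu+O(t^{-p})\qquad\text{as }t\to\infty.
\]
\end{maintheorem}

We are not aware of an earlier uniqueness result for the invariant measure of a three-dimensional fluid equation driven by transport noise alone, at arbitrary viscosity and noise intensity. Our rate is weaker than the exponential rate known for additive noise \cite{LLL}, see Remark \ref{r:main}(c).

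The proof has three ingredients. The first is that the noise has the same form as the nonlinearity. If a perturbation of the Brownian paths could produce any advecting velocity, it could cancel the stretching term in the linearized equation. What remains is passive advection, which contracts in $L^2$. Removing a nonlinearity by a shift of the noise is an idea from the uniqueness theory for inviscid models, see e.g.\ \cite{BFM10}. With eight modes, the missing velocities must come from Lie brackets.

The second ingredient is algebraic. Because of the turbulent pressure, the commutator of two noise operators is \emph{not} the transport operator of the bracket of the two fields. For two parallel shear flows, however, the discrepancy is a compact Fourier multiplier. We use it to produce an operator of rank two, and from there all rotations of the velocity (Proposition \ref{p:Lie}). Thus the turbulent pressure, at first an obstacle, makes the Lie algebra as large as energy conservation allows on the velocity.

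The third ingredient is a coupling that needs only density of the Malliavin range. It follows the method of S.~Kuksin, V.~Nersesyan and A.~Shirikyan \cite{KNS} for bounded noise. For Gaussian noise, corrections which make the mean logarithmic growth negative appear in \cite{LLL2}, see also the account in \cite{LLL}. We need moments for the logarithm of the linearized flow, and we need them for $x_3$-dependent noise. We get them from the $L^4$-estimate of \cite{HK16}, with the barotropic mode replaced by a vertical antiderivative of $v$.

\subsection*{Overview}
Section \ref{s:pre} fixes the notation and collects the basic inequalities. Section \ref{s:main} contains the precise results. The linearized problem is studied in Section \ref{s:lin}, and the main results are proved in Section \ref{s:proofs}. Appendix \ref{s:app} determines the Lie algebra of the noise.

\section{Preliminaries}\label{s:pre}

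\subsection{Notation and deterministic function spaces}
Tori carry the normalized Lebesgue measure. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and scalar product of $L^2(\Tor^3)$, and $\|\cdot\|_{(p,q)}$ for the norm of $L^p(\Tor^2;L^q(\Tor))$. For functions of mean zero, $\|y\|_s=\|\Lambda^sy\|$ with $\Lambda=(-\Delta)^{1/2}$, and $\la\cdot,\cdot\ra_s$ is the corresponding scalar product. Thus $\|y\|\le\|y\|_1$. We shall often use
\begin{equation}\label{eq:Lady}
\begin{gathered}
\|f\|_{(4,2)}\lesssim\|f\|^{1/2}(\|f\|+\|\nabla_\h f\|)^{1/2},\qquad\|f\|_{(4,2)}\lesssim\|f\|_{H^{1/2}},\\
\|f\|_{L^4}\lesssim\|f\|^{1/4}\|f\|_{H^1}^{3/4}.
\end{gathered}
\end{equation}

Let $\overline f$ be the vertical average of $f$, and let $\mathcal If$ be the vertical antiderivative of $f-\overline f$ with vertical average zero. The hydrostatic Helmholtz projection is $\p=I-\q$, where $\q v=\nabla_\h\Delta_\h^{-1}\div_\h\overline v$. It is orthogonal and commutes with derivatives.

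We denote by $\Hs^s$ the subspace of $H^s(\Tor^3;\R^3)$ consisting of the pairs $U=(v,\theta)$ such that $v=\p v$ is even in $x_3$ with mean zero and $\theta$ is odd in $x_3$. Put $\Hs^\infty=\bigcap_s\Hs^s$. The velocity associated with $U$ is $u(U)=(v,w)$, where $w=-\mathcal I\,\div_\h v$. Finally, $\X=\{u(U):U\in\Hs^\infty\}$ is the space of smooth divergence-free fields with mean zero and the correct symmetry.

\subsection{Probabilistic notation}
The $\beta^n$ are the coordinates on the canonical Wiener space $(\Omega,\P)$. The letter $M$, with or without indices, denotes a continuous local martingale. Let $S\ge0$ be a continuous semimartingale with $dS\le\gamma S\,dt+dM$ for some $\gamma\geq0$. Then $e^{-\int_0^t\gamma}S_t$ is a supermartingale, and hence
\begin{equation}\label{eq:super}
\P\Big(\sup_te^{-\int_0^t\gamma}S_t>\ell\Big)\le\ell^{-1}\E S_0.
\end{equation}
This also holds on a stochastic interval $[0,\tau)$.

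\subsection{Reformulation of the primitive equations}
For $h\in\X$ and $U=(v,\theta)$ define
\begin{gather*}
G_hU=\big(\p(h\cdot\nabla)v,\,(h\cdot\nabla)\theta\big),\qquad G_n=G_{\phi_n},\qquad B(y,U)=G_{u(y)}U,\\
AU=\big(-\Delta_vv+\p[f_0v^\perp-\kappa\nabla_\h\mathcal I\theta],\,-\Delta_\theta\theta\big),\qquad F=(\p F_v,F_\theta).
\end{gather*}
Each $G_h$ is skew-symmetric in $\Hs^0$. System \eqref{eq:PE} becomes
\begin{equation}\label{eq:abs}
dU+[AU+B(U,U)]\,dt=F\,dt+\sum_nG_nU\circ d\beta^n_t,
\end{equation}
where the last term stands for $\sum_nG_nU\,d\beta^n_t+\frac12\sum_nG_n^2U\,dt$.

Put $c_0=\frac12\min_j\nu_j$. After multiplying $\theta$ by a constant we may assume $|\kappa|\le2c_0$. Since $A$ commutes with $\Lambda$, it follows that
\begin{equation}\label{eq:A}
\la Ay,y\ra_s\ge c_0\|y\|_{s+1}^2\qquad\text{for all }s.
\end{equation}

\begin{lemma}\label{l:basic}
Let $s\in\Z$ and $k\ge1$ be integers. There is $m=m(s)$ for which the following hold.
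\begin{enumerate}[{\rm(1)}]
\item $\|G_hy\|_s\lesssim\|h\|_{C^m}\|y\|_{s+1}$, $\ |\la G_hy,y\ra_s|\lesssim\|h\|_{C^m}\|y\|_s^2$, and
\[\la G_h^2y,y\ra_s+\|G_hy\|_s^2\lesssim\|h\|_{C^m}^2\|y\|_s\|y\|_{s+1}.\]
\item $\|B(U,y)\|_s+\|B(y,U)\|_s\lesssim\|U\|_m\|y\|_{s+1}$ and $\|B(y,U)\|_{-3}\lesssim\|y\|_1\|U\|$.
\item $\|B(y,U)\|_{k-1}\lesssim\|y\|_{k+1/2}\|U\|_{k+1/2}$ and $\|B(U,U)\|_{k-1}\lesssim\|U\|_{3/2}\|U\|_{k+1/2}$.
\item Set $\RR(U)=C\big(1+\|U\|_{L^4}^8+\|\partial_3U\|^2\|\partial_3U\|_1^2\big)$ with $C$ large enough. Then
\begin{align*}
|\la B(y,U),y\ra|&\le\tfrac{c_0}4\|y\|_1^2+\RR(U)\|y\|^2,\\
\|B(U,U)\|\,\|U\|_2&\le\tfrac{c_0}4\|U\|_2^2+\RR(U)\|U\|_1^2.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the standard commutator estimate, $\Lambda^sG_h\Lambda^{-s}=G_h+Q$, where $Q$ is bounded on $\Hs^0$ with norm $\lesssim\|h\|_{C^m}$. With $z=\Lambda^sy$, the second and third expressions equal $|\la Qz,z\ra|$ and $\la(G_h+Q)z,(Q+Q^*)z\ra$.

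(2) The map $y\mapsto u(y)$ loses one derivative, which gives the first bound. For the second, integrate by parts and use $H^2\subset L^\infty$.

(3) As $\partial^\alpha w$ has vertical average zero and $\partial_3w=-\div_\h v$, we obtain from \eqref{eq:Lady} that $\|\partial^\alpha u(y)\|_{(4,\infty)}\lesssim\|y\|_{|\alpha|+3/2}$. Also $\|\nabla\partial^\alpha U\|_{(4,2)}\lesssim\|U\|_{|\alpha|+3/2}$. Hence $\|B(y,U)\|_{k-1}\lesssim\sum_{i+j=k-1}\|y\|_{i+3/2}\|U\|_{j+3/2}$, and we interpolate.

(4) Put $\zeta=(\|\partial_3U\|\|\partial_3U\|_1)^{1/2}$, so that $\|\partial_3U\|_{(4,2)}\lesssim\zeta$. In the first estimate we integrate by parts in the horizontal advection term. Then \eqref{eq:Lady} gives
\begin{align*}
|\la B(y,U),y\ra|&\lesssim\|U\|_{L^4}\|y\|^{1/4}\|y\|_1^{7/4}+\zeta\|y\|^{1/2}\|y\|_1^{3/2},\\
\|B(U,U)\|&\lesssim\|U\|_{L^4}\|U\|_1^{1/4}\|U\|_2^{3/4}+\zeta\|U\|_1^{1/2}\|U\|_2^{1/2}.
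\end{align*}
Young's inequality completes the proof.
\end{proof}

\section{Global existence and mixing}\label{s:main}

\subsection{Main assumptions and definitions}

\begin{assumption}\label{ass:smooth}
We have $F\in\Hs^\infty$, $\phi_n\in\X$ for all $n$, and $\sum_n\|\phi_n\|_{C^k}<\infty$ for all $k$.
\end{assumption}

\begin{assumption}\label{ass:modes}
The linear span of $(\phi_n)_{n\ge1}$ contains the eight fields \eqref{eq:eight}.
\end{assumption}

\begin{definition}
A \emph{global solution} with initial value $y\in\Hs^1$ is an adapted process $U^y$ with paths in $C([0,\infty);\Hs^1)\cap L^2_{\rm loc}([0,\infty);\Hs^2)$ that starts from $y$ and satisfies the It\^o form of \eqref{eq:abs} in $\Hs^0$.
\end{definition}

We write $\PP_t\Phi(y)=\E\,\Phi(U^y_t)$. Let $\mathfrak L$ be the set of functions $\Phi$ on $\Hs^0$ with $|\Phi|\le1$ and $|\Phi(y)-\Phi(y')|\le\|y-y'\|$.

\subsection{Statement of the main results}
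The first result supplies the solutions and the bounds on which the second relies.

\begin{theorem}[Global existence]\label{t:global}
Let Assumption \ref{ass:smooth} hold. For every $y\in\Hs^1$ there is a unique global solution $U^y$, and $(\PP_t)_{t\geq0}$ is a Markov semigroup on $\Hs^1$. Moreover, the following hold for all $k,p,R\ge1$ and $0<t_0<T$.
\begin{enumerate}[{\rm(1)}]
\item {\em(Smoothing)} The paths are continuous in $\Hs^k$ on $(0,\infty)$, and the norm $\sup_{[t_0,T]}\|U^y\|_k$ is bounded in probability, uniformly for $\|y\|\le R$. The same is true with $t_0=0$, uniformly for $\|y\|_k\le R$.
\item {\em(Moments)} $\E\big(\int_{t_0}^T\RR(U^y_t)\,dt\big)^p$ is bounded uniformly for $\|y\|\le R$. The same is true with $t_0=0$, uniformly for $\|y\|_1\le R$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Mixing]\label{t:mixing}
Let Assumptions \ref{ass:smooth} and \ref{ass:modes} hold. Then $(\PP_t)_{t\geq0}$ has a unique invariant probability measure $\mu$ on $\Hs^1$, and $\mu(\Hs^\infty)=1$. Moreover, for every $y\in\Hs^1$ we have the following.
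\begin{enumerate}[{\rm(1)}]
\item {\em(Rate)} For each $p\ge1$ there is $C_p$, independent of $y$, such that
\[
\sup_{\Phi\in\mathfrak L}\Big|\PP_t\Phi(y)-\int\Phi\,d\mu\Big|\le C_p\Big(\frac{\log(2+\|y\|)}{1+t}\Big)^p\qquad\text{for all }t\ge0.
\]
\item {\em(Strong norms)} The law of $U^y_t$ converges weakly to $\mu$ on $\Hs^k$, for every $k$.
\item {\em(Time averages)} If $\Phi\in\mathfrak L$, then $\frac1T\int_0^T\Phi(U^y_t)\,dt\to\int\Phi\,d\mu$ a.s.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:main}\
\begin{enumerate}[{\rm(a)}]
\item Assumption \ref{ass:modes} involves neither the viscosities nor the forces, and it is invariant under $\phi_n\mapsto\sigma\phi_n$ for $\sigma\ne0$. It holds for every smooth Kraichnan-type noise, with the above symmetry, in which the lowest modes are present. The constants $C_p$ do depend on all of these data.
\item Since the $\nu_j$ are arbitrary, a rescaling of $x_3$ covers layers of any depth.
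\item We do not obtain an exponential rate. Our bound for the norm of the linearized flow is $\exp\int\RR$, and Theorem \ref{t:global}(2) gives only polynomial moments of $\int\RR$. We also do not know whether eight is the smallest possible number of modes.
\end{enumerate}
\end{remark}

\section{The linearized problem}\label{s:lin}

In this section Assumptions \ref{ass:smooth} and \ref{ass:modes} are in force. We use Theorem \ref{t:global}, whose proof in Subsection \ref{ss:global} does not depend on this section.

\subsection{Approximate stabilization}
Let $\g$ be the Lie algebra of operators on $\Hs^\infty$ generated by the $G_n$. The next result is proved in Appendix \ref{s:app}.

\begin{proposition}[Lie algebra of the noise]\label{p:Lie}\
\begin{enumerate}[{\rm(1)}]
\item For all $U\in\Hs^\infty$ and $h\in\X$, the vector $G_hU$ lies in the $L^2$-closure of $\g U$.
\item If $y\in\Hs^1$ and $G_ny=0$ for all $n$, then $y=0$.
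\end{enumerate}
\end{proposition}

Fix $y\in\Hs^\infty$ and put $U=U^y$, so that $U$ is continuous in every $\Hs^k$. For adapted $f$ consider
\begin{equation}\label{eq:lin}
d\rho+[A\rho+B(U,\rho)+B(\rho,U)]\,dt=f\,dt+\sum_nG_n\rho\circ d\beta^n_t\qquad\text{on }[0,1].
\end{equation}
Let $s\in\Z$. By \eqref{eq:A} and Lemma \ref{l:basic}(1)--(2), after stopping when $\|U\|_m$ becomes large, this equation is coercive on the triple $(\Hs^{s+1},\Hs^s,\Hs^{s-1})$. So the linear variational theory applies, see e.g.\ \cite{LR15}. For data in $\Hs^s$ and $f\in L^2(0,1;\Hs^{s-1})$ there is a unique solution in $C([0,1];\Hs^s)\cap L^2(0,1;\Hs^{s+1})$, and it depends continuously in probability on the data and on $f$.

For $s=0$ the noise drops out of It\^o's formula, and Lemma \ref{l:basic}(4) gives the \emph{pathwise} bound
\begin{equation}\label{eq:path}
\tfrac12\tfrac d{dt}\|\rho\|^2+\tfrac{c_0}2\|\rho\|_1^2\le\RR(U)\|\rho\|^2+\la f,\rho\ra.
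\end{equation}
Hence, for $f=0$, the solution map from time $s$ to time $t$ is a random bounded operator $J_{s,t}$ on $\Hs^0$ of norm at most $\exp\int_s^t\RR(U)$. For $f\in L^2(0,1;\Hs^0)$ and $s\leq t\leq1$ we have, a.s.,
\[
J_{s,1}=J_{t,1}J_{s,t},\qquad\rho_1=J_{0,1}\rho_0+\mathcal Af,\qquad\text{where }\ \mathcal Af=\int_0^1J_{s,1}f_s\,ds.
\]
Indeed, these identities hold for the Galerkin approximations, which also satisfy \eqref{eq:path}, and they pass to the limit. For $s<s'$ we have $J_{s',1}e-J_{s,1}e=J_{s',1}(e-J_{s,s'}e)$. So $s\mapsto J_{s,1}e$ is continuous in probability, first for smooth $e$ and then for all $e\in\Hs^0$. We work with a jointly measurable version.

A \emph{control} is a step function $h(t)=\sum_nh_n(t)\phi_n$ with finitely many non-zero coefficients $h_n$. The associated Cameron--Martin shift is $H=(\int_0^\cdot h_n\,dt)_{n\ge1}$. Let $\mathscr C$ be the countable set of controls on $[0,1]$ whose coefficients have rational values and jump times.

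\begin{proposition}[Approximate stabilization]\label{p:stab}
For every $e\in\Hs^0$, almost surely,
\[
\inf_{h\in\mathscr C}\|J_{0,1}e+\mathcal A(G_hU)\|\le e^{-c_0}\|e\|.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{p:stab}}
Let $\Pi(\omega)$ be the orthogonal projection onto the orthogonal complement of $\{\mathcal A(G_hU)(\omega):h\in\mathscr C\}$. It is strongly measurable by the Gram--Schmidt procedure. The infimum in question equals $\|\Pi J_{0,1}e\|$.

\begin{proof}[Proof of Proposition \ref{p:stab}]
\emph{Step 1: For all $K\in\g$ and $s\in[0,1)$,}
\begin{equation}\label{eq:brk}
\Pi J_{s,1}KU_s=0\quad\text{a.s.}
\end{equation}
This is a qualitative form of the bracket induction in H\"ormander's theorem, cf.\ \cite{HM06,GH19}. The process $s\mapsto J_{s,1}G_nU_s$ is continuous in probability and pathwise bounded, and $\Pi$ annihilates its integrals over rational intervals. So \eqref{eq:brk} holds for $K=G_n$. It remains to show that if \eqref{eq:brk} holds for $K$ and all $s$, then it holds for each $[G_n,K]$.

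Put $\gamma^n_\tau=\tau^{-1/2}(\beta^n_{s+\tau}-\beta^n_s)$. Both $t\mapsto KU_t$ and $t\mapsto J_{s,t}KU_s$ are It\^o processes in $\Hs^0$ with continuous coefficients. They agree at $t=s$, where their diffusion coefficients are $KG_nU_s$ and $G_nKU_s$. Therefore, in probability as $\tau\downarrow0$,
\[
\tau^{-1/2}\big(J_{s,s+\tau}KU_s-KU_{s+\tau}\big)-\sum_n\gamma^n_\tau[G_n,K]U_s\to0.
\]
Apply $\Pi J_{s+\tau,1}$. The first term vanishes by \eqref{eq:brk} at the times $s$ and $s+\tau$. We have $\sum_n\|[G_n,K]U_s\|<\infty$, and $J_{s+\tau,1}\to J_{s,1}$ strongly in probability. Hence
\[
\sum_n\gamma^n_\tau Y_n\to0\quad\text{in probability,}\qquad\text{where }\ Y_n=\Pi J_{s,1}[G_n,K]U_s.
\]
Every random variable is a limit in probability of functions of the Brownian increments outside $[s,s+\tau_0]$, as $\tau_0\downarrow0$. So $((Y_n)_n,(\gamma^n_\tau)_n)$ converges in law to $((Y_n)_n,(\gamma^n)_n)$, where the $\gamma^n$ are independent standard Gaussians, independent of $(Y_n)_n$. Thus $\sum_n\gamma^nY_n=0$ a.s., which forces $Y_n=0$ a.s.\ for all $n$.

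\emph{Step 2: Conclusion.} The space $\g$ has a countable spanning set. By Step 1 and Fubini's theorem, for a.e.\ $(s,\omega)$ the bounded operator $\Pi J_{s,1}$ vanishes on $\g U_s$. By Proposition \ref{p:Lie}(1) it vanishes on $B(z,U_s)$ for all $z\in\Hs^\infty$, and by continuity for all $z\in\Hs^1$.

Let $\zeta$ solve the passive equation
\[
d\zeta+[A\zeta+B(U,\zeta)]\,dt=\sum_nG_n\zeta\circ d\beta^n_t,\qquad\zeta_0=e.
\]
It\^o's formula and \eqref{eq:A} give $\|\zeta_1\|\le e^{-c_0}\|e\|$. Now $\zeta$ solves \eqref{eq:lin} with $f=B(\zeta,U)\in L^2(0,1;\Hs^0)$, and $\Pi\mathcal Af=0$ by the preceding paragraph. Hence $\Pi J_{0,1}e=\Pi\zeta_1$.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:global}}\label{ss:global}
Let $k\ge1$. By \eqref{eq:A} and Lemma \ref{l:basic}(1),
\begin{equation}\label{eq:coerc}
\la Ay,y\ra_k-\tfrac12\sum_n\big(\la G_n^2y,y\ra_k+\|G_ny\|_k^2\big)\ge\tfrac{c_0}2\|y\|_{k+1}^2-C_k\|y\|_k^2.
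\end{equation}
Together with Lemma \ref{l:basic}(3), this verifies \cite[Assumption 3.1]{AV24} on the triple $(\Hs^{k+1},\Hs^k,\Hs^{k-1})$, with $\rho=1$ and $\beta=3/4$. So \cite[Theorem 3.3]{AV24} gives the following. For each random initial value in $\Hs^k$ there is a unique maximal solution $U\in C([0,\tau);\Hs^k)\cap L^2_{\rm loc}([0,\tau);\Hs^{k+1})$, and
\begin{equation}\label{eq:blow}
\sup_{t<\tau}\|U_t\|_k^2+\int_0^\tau\|U_t\|_{k+1}^2\,dt=\infty\qquad\text{a.s.\ on }\{\tau<\infty\}.
\end{equation}

By skew-symmetry the energy balance holds pathwise:
\begin{equation}\label{eq:energy}
\tfrac d{dt}\|U\|^2+2\la AU,U\ra=2\la F,U\ra,\quad\text{so}\quad\tfrac d{dt}\|U\|^2+c_0\|U\|_1^2\le c_0^{-1}\|F\|^2.
\end{equation}
Thus $\sup_t\|U_t\|$ and $\int_0^T\|U\|_1^2\,dt$ have deterministic bounds in terms of $\|U_0\|$ and $T$. The main estimate is the following.

\begin{proposition}[Energy estimate]\label{p:energy}
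Let $k=1$ and $\|U_0\|_1\le R$ a.s. Then, for all $p,T\ge1$,
\[
\E\Big(\int_0^{\tau\wedge T}\RR(U_t)\,dt\Big)^p\le C_{p,R,T}.
\]
\end{proposition}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{t:global}]
Put $S=1+\|U\|_k^2+\frac{c_0}4\int_0^t\|U\|_{k+1}^2$. It\^o's formula, \eqref{eq:coerc} and Lemma \ref{l:basic}(3)--(4) give $dS\le C\gamma_kS\,dt+dM$, where
\[
\gamma_1=\RR(U),\qquad\gamma_k=1+\|U\|_1^2\|U\|_2^2\quad(k\ge2).
\]
For $k=1$, Proposition \ref{p:energy} and \eqref{eq:super} show that $S$ is bounded in probability on $[0,\tau\wedge T)$. So $\tau=\infty$ by \eqref{eq:blow}. This bounds $\int_0^T\gamma_k$ in probability for $k\ge2$, and the same argument applies in $\Hs^k$. By uniqueness the solutions for different $k$ agree. This proves the assertions with $t_0=0$.

All these bounds also hold for the equation restarted at a stopping time. By \eqref{eq:energy}, the solution reaches a ball of $\Hs^1$, with radius depending only on $R$ and $t_0$, before time $t_0/2$. Restarting there gives (2), and (1) for $k=1$. Likewise, a bound in probability for $\int\|U\|_{k+1}^2$ over a short interval shows that $U$ hits a large ball of $\Hs^{k+1}$ during that interval, with probability close to one. Restarting at the hitting time gives (1) by induction on $k$.

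Finally, the difference of two solutions satisfies \eqref{eq:path} with $f=0$ and $U=U^y$. Hence
\begin{equation}\label{eq:diff}
\|U^{y'}_t-U^y_t\|\le\|y'-y\|\exp\int_0^t\RR(U^y).
\end{equation}
So there is a version of $U^y_t$ that is jointly measurable in $(y,\omega)$, and the Markov property follows from uniqueness.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:energy}]
We work on $[0,\tau\wedge T)$ and allow constants to depend on $R$ and $T$. Put $a=1+\|U\|_1^2$, so that $\|U\|\le C$ and $\int a\,dt\le C$ a.s. Write $L_n=\phi_n\cdot\nabla$ and $\sigma_n=\|\phi_n\|_{C^3}$. It\^o's formula for the functionals below is justified by Fourier truncation.

For a parameter $\lambda\ge1$ set $\Gamma=(\lambda+\partial_3)^{-1}$ and $z=\Gamma v$. On $L^2(\Tor^3)$, the operators $\lambda\Gamma$ and $\partial_3\Gamma$ have norm at most one. Define
\begin{align*}
X_1&=1+\tfrac14\int(|v|^4+\theta^4),&Y_1&=X_1+\int(|v|^2|\nabla v|^2+\theta^2|\nabla\theta|^2),\\
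X_2&=1+\|\nabla_\h z\|^2,&Y_2&=X_2+\|\nabla\nabla_\h z\|^2,
\end{align*}
and $X=X_1+X_2$, $Y=Y_1+Y_2$. The constant $C_0$ is independent of $\lambda$ and of the small parameter $\ve$, whereas $C$ may depend on both. By Young's inequality,
\begin{equation}\label{eq:young}
a^{1/2}(XY)^{1/2}+a^{1/4}X^{1/4}Y^{3/4}\le\ve Y+CaX.
\end{equation}

\emph{Step 1: An $L^4$-estimate, see \eqref{eq:X1} below.} Let $g_n=\q L_nv=\nabla_\h\wt P_n$. The It\^o form of the velocity equation is
\[
dv=\Big[\Delta_vv-(u\cdot\nabla)v+\tfrac12\sum_nL_n(L_nv-g_n)+\pi+f\Big]dt+\sum_n(L_nv-g_n)\,d\beta^n_t.
\]
Here $f=\p[F_v-f_0v^\perp+\kappa\nabla_\h\mathcal I\theta]$ satisfies $\|f\|\le C_0a^{1/2}$, and
\[
\pi=\q\Big[(u\cdot\nabla)v-\tfrac12\sum_nL_n(L_nv-g_n)\Big]
\]
is independent of $x_3$.

After integration by parts in $x_3$, the averages $\overline{L_nv}$ and $\overline{L_n^2v}$ are sums of terms $\overline{\chi\,\partial_\h^\alpha v}$ with smooth $\chi$, where $|\alpha|\le1$ and $|\alpha|\le2$ respectively. Moreover,
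\[
\overline{\chi\,\partial_\h^\alpha v}=\overline{(\lambda\chi-\partial_3\chi)\,\partial_\h^\alpha z},\qquad\overline{(u\cdot\nabla)v}=\div_\h\overline{v\otimes v}.
\]
It follows that
\[
\|g_n\|\le C\sigma_nX^{1/2},\qquad\|g_n\|_1\le C\sigma_nY^{1/2},\qquad\|\pi\|\le CY^{1/2}.
\]
By \eqref{eq:Lady} we have $\|v\|_{(4,2)}\le Ca^{1/4}$ and $\||v|^2\|_{(4,2)}\le C(XY)^{1/4}$. Therefore
\begin{equation}\label{eq:cubic}
\big\|\overline{|v|^3}\big\|\le Ca^{1/4}(XY)^{1/4},\qquad\||v|g_n\|^2\le C\sigma_n^2a^{1/2}(XY)^{1/2}.
\end{equation}

Apply It\^o's formula to $\int\Theta(v)$, where $\Theta(v)=|v|^4/4$. The advection term vanishes. The Stratonovich correction and the It\^o term add up to
\[
-\tfrac12\sum_n\int D^2\Theta(v)[g_n,L_nv-g_n]\le C\sum_n\big(\sigma_nY^{1/2}\||v|g_n\|+\||v|g_n\|^2\big).
\]
The term with $\pi$ is at most $\|\pi\|\,\|\overline{|v|^3}\|$. The term with $f$ is at most $\|f\|\|v\|_{L^6}^3\le Ca^{1/2}(XY)^{3/8}$. The martingale coefficients are $-\int|v|^2v\cdot g_n$, bounded by $\|g_n\|\,\|\overline{|v|^3}\|$. The temperature is treated in the same way, with $g_n=\pi=0$. By \eqref{eq:young} and \eqref{eq:cubic},
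\begin{equation}\label{eq:X1}
dX_1+c_0Y_1\,dt\le(\ve Y+CaX)\,dt+dM_1,\qquad d[M_1]\le X(\ve Y+CaX)\,dt.
\end{equation}

\emph{Step 2: An estimate for $\nabla_\h z$, see \eqref{eq:X2} below.} The noise acts on $z$ through
\[
\wt G_n=\Gamma\p L_n\Gamma^{-1}=\p\big(L_n-\Gamma(\partial_3\phi_n\cdot\nabla)\big).
\]
For $j=1,2$ write $\partial_j\wt G_n=\p L_n\partial_j+\mathcal C_{n,j}$. The fields $\phi_n$ and their derivatives are divergence-free, so
\[
\|\mathcal C_{n,j}y\|_{s-1}\le C_0\sigma_n\big(\|y\|_s+\lambda^{-1}\|\partial_jy\|_s\big)\qquad\text{for }s=0,1.
\]
Since $\|\partial_3z\|\le\|v\|$, we have $\|z\|_1\le C_0X_2^{1/2}$. So $y=\wt G_nz$ satisfies $\|y\|\le C_0\sigma_nX_2^{1/2}$ and $\|\partial_jy\|\le C_0\sigma_nY_2^{1/2}$. By skew-symmetry of $L_n$,
\begin{align*}
\la\partial_j\wt G_n^2z,\partial_jz\ra+\|\partial_j\wt G_nz\|^2&=\la\partial_jy,\mathcal C_{n,j}z\ra+\la\mathcal C_{n,j}y,\partial_jz\ra\\
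&\le C_0\sigma_n^2\big(X_2^{1/2}+\lambda^{-1}Y_2^{1/2}\big)Y_2^{1/2}.
\end{align*}
For large $\lambda$ the term $\lambda^{-1}Y_2$ is absorbed by the viscosity. The martingale coefficients are $2\sum_j\la\mathcal C_{n,j}z,\partial_jz\ra$.

Since $(u\cdot\nabla)v=\div_\h(v\otimes v)+\partial_3(wv)$, the rest of the drift contributes at most $C_0(a^{1/2}+Y_1^{1/2}+\|wv\|)Y_2^{1/2}$. On each vertical line, $\|w\|_{L^\infty}^2\lesssim\|w\|_{L^2}\|\nabla_\h v\|_{L^2}$. Also $w=-\mathcal I(\lambda+\partial_3)\div_\h z$. Hence, by H\"older's inequality and \eqref{eq:Lady},
\[
\|wv\|^2\lesssim\|w\|_{(4,2)}\|\nabla_\h v\|\,\||v|^2\|_{(4,2)}\le Ca^{1/2}(XY)^{1/2}.
\]
For all large $\lambda$ we arrive at
\begin{equation}\label{eq:X2}
\begin{gathered}
dX_2+c_0Y_2\,dt\le(C_0Y_1+\ve Y+CaX)\,dt+dM_2,\\
d[M_2]\le C_0X_2(X_2+\lambda^{-2}Y_2)\,dt.
\end{gathered}
\end{equation}

\emph{Step 3: Moments of $\sup_t\|U_t\|_{L^4}$.} Put $K=1+2C_0/c_0$, $\mathcal X=KX_1+X_2$ and $\mathcal Y=KY_1+Y_2$. For small $\ve$, \eqref{eq:X1} and \eqref{eq:X2} give
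\begin{gather*}
d\mathcal X+\tfrac{c_0}4\mathcal Y\,dt\le Ca\mathcal X\,dt+dM,\\
d[M]\le\mathcal X\big[(2K^2\ve+2C_0\lambda^{-2})\mathcal Y+Ca\mathcal X\big]dt.
\end{gather*}
Given $p\geq2$, choose $\lambda$ large and $\ve$ small so that $(p-1)(K^2\ve+C_0\lambda^{-2})\le c_0/4$. Then $d\mathcal X^p\le Ca\mathcal X^p\,dt+dM'$. Since $\int a\,dt\le C$, inequality \eqref{eq:super} yields $\P(\sup_tX_1^p>\ell)\le C_p/\ell$. As $p$ is arbitrary, $\sup_t\|U_t\|_{L^4}$ has moments of all orders.

\emph{Step 4: An estimate for $\partial_3U$, and conclusion.} Put $Z=\|\partial_3U\|^2$ and $Z'=\|\partial_3U\|_1^2$. Then $Z\le\|U\|\|\partial_3^2U\|\le CZ'^{1/2}$. Integrating by parts horizontally,
\begin{align*}
|\la\partial_3B(U,U),\partial_3U\ra|&=\Big|\int(\partial_3v\cdot\nabla_\h)U\cdot\partial_3U-\int\div_\h v\,|\partial_3U|^2\Big|\\
&\lesssim\|U\|_{L^4}Z^{1/8}Z'^{7/8}\lesssim\|U\|_{L^4}Z'^{15/16}.
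\end{align*}
Let $L_n'=\partial_3\phi_n\cdot\nabla$. Since $\partial_3\p=\partial_3$, we have $\partial_3G_n=L_n\partial_3+L_n'$. As in Step 2, the noise contributes to the drift the terms
\[
\la\partial_3G_nU,L_n'U\ra-\la G_nU,L_n'\partial_3U\ra\le C\sigma_n^2\big(a+(aZ')^{1/2}\big).
\]
The martingale coefficients are $-2\la U,L_n'\partial_3U\ra$. Therefore
\[
dZ+c_0Z'\,dt\le C\big(a+\|U\|_{L^4}^{16}\big)dt+dM,\qquad d[M]\le CZ'\,dt.
\]
Let $N=\sup_tZ+\int Z'\,dt$. After localization, Step 3 and the Burkholder--Davis--Gundy inequality give $\E N^p\le C_p(1+\E N^{p/2})$. So $N$ has moments of all orders. The claim follows from $\int\RR(U)\,dt\lesssim1+\sup_t\|U_t\|_{L^4}^8+N^2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:mixing}}
Put $R_0=1+\|F\|/c_0$ and $\BB=\{y\in\Hs^1:\|y\|\le R_0\}$. By \eqref{eq:energy}, $\BB$ is invariant, and $U^y_t\in\BB$ for $t\ge t_y:=2c_0^{-1}\log(1+\|y\|)$. Define
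\[
\Delta_n=\sup_{\Phi\in\mathfrak L}\ \sup_{y,y'\in\BB}|\PP_n\Phi(y)-\PP_n\Phi(y')|.
\]

\begin{proposition}[Loss of memory]\label{p:memory}
For every $p\ge1$ we have $\Delta_n\le C_p(1+n)^{-p}$.
\end{proposition}

Again we begin by deducing the theorem.

\begin{proof}[Proof of Theorem \ref{t:mixing}]
Let $\Phi\in\mathfrak L$, $y,y'\in\BB$ and $t,t'\ge n$. Invariance of $\BB$ and the Markov property give $|\PP_t\Phi(y)-\PP_{t'}\Phi(y')|\le\Delta_n$. By Theorem \ref{t:global}(1) and the Markov property, for each $y\in\Hs^1$ the laws of $U^y_t$, $t\ge1$, are tight on every $\Hs^k$. So they converge on every $\Hs^k$ to a measure $\mu$ that does not depend on $y$. This proves (2) and $\mu(\Hs^\infty)=1$.

Letting $t'\to\infty$ we get $|\PP_t\Phi(y)-\int\Phi\,d\mu|\le\Delta_{\lfloor t-t_y\rfloor}$ for $y\in\Hs^1$ and $t\ge t_y$, which gives (1). By \eqref{eq:diff}, $\PP_s\Phi$ is continuous on $\Hs^1$, so $\mu$ is invariant. Uniqueness follows from (1) by dominated convergence.

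Finally, let $\Phi_0=\Phi-\int\Phi\,d\mu$. For $t_y\le s\le t$ we have $|\E\,\Phi_0(U^y_s)\Phi_0(U^y_t)|\le2\Delta_{\lfloor t-s\rfloor}$. So the time average of $\Phi_0$ over $[0,T]$ has second moment $O(1/T)$. The Borel--Cantelli lemma along $T=n^2$, together with the boundedness of $\Phi_0$, gives (3).
\end{proof}

The proof of Proposition \ref{p:memory} rests on two lemmas. In both we use the following consequence of the Cameron--Martin theorem. If $h$ is a control with shift $H$, then $\omega\mapsto U^y(\omega+H)$ solves \eqref{eq:abs} with the additional drift $G_hU$. This drift does not affect \eqref{eq:energy}.

\subsubsection{Steering to the state of rest}

\begin{lemma}[Irreducibility]\label{l:irr}
For every $r>0$ there are an integer $N$ and $\alpha\in(0,1)$ such that $\P(\|U^y_N\|\le r)\ge\alpha$ for all $y\in\BB$.
\end{lemma}

\begin{proof}
The idea is to stir so fast that the force does no work on average. Let $\ve>0$. By Proposition \ref{p:Lie}(2) and duality, there is a finite sum $\wt F=\sum_nG_n\psi_n$ with $\psi_n\in\Hs^\infty$ and $\|F-\wt F\|_{-1}\le\ve$.

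By Lemma \ref{l:basic}(1) and Galerkin approximation, each $G_n$ generates a strongly continuous group on every $\Hs^k$, orthogonal on $\Hs^0$. Let $\mathcal G$ be the group generated by all of these. Let $F_*$ be the element of minimal norm in the closed convex hull of $\mathcal G\wt F$ in $\Hs^0$. It is fixed by $\mathcal G$, hence orthogonal to each $G_n\psi_n$, hence orthogonal to $\mathcal G\wt F$. So $F_*=0$.

Consequently some finite convex combination of vectors $g_i^{-1}\wt F$, $g_i\in\mathcal G$, has norm less than $\ve$. Consider a control that moves quickly from the identity to each $g_i$, rests there for the appropriate time, and moves back. In this way we obtain a $1$-periodic control $h$ whose propagator, given by $g'=G_hg$ and $g(0)=I$, satisfies
\[
g(1)=I,\qquad\|\widehat F\|\le\ve,\qquad\text{where }\ \widehat F=\int_0^1g(s)^{-1}\wt F\,ds.
\]
The function $\psi(s)=g(s)\int_0^s(g^{-1}\wt F-\widehat F)$ is periodic and bounded in every $\Hs^k$. It solves $\psi'=G_h\psi+\wt F-g\widehat F$.

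Let $U'$ start from $y\in\BB$ and be driven by the noise shifted with the control $mh(mt)$, where $m$ is large. The terms containing $G_h$ cancel in It\^o's formula, and
\[
d\la\psi(mt),U'\ra=m\la\wt F-g(mt)\widehat F,U'\ra\,dt+O(1+\|U'\|_1)\,dt+dM.
\]
Here $M$ is a true martingale, and the implicit constant is independent of $m$ and $y$. Hence
\[
\E\int_0^Ne^{-c_0(N-t)}\la\wt F,U'_t\ra\,dt\le\frac{\ve R_0}{c_0}+\frac{C_{N,\psi}}m.
\]
By \eqref{eq:energy}, $\frac d{dt}\|U'\|^2+c_0\|U'\|^2\le2\la\wt F,U'\ra+\ve^2/c_0$. Therefore
\[
\E\|U'_N\|^2\le e^{-c_0N}R_0^2+\frac{\ve^2}{c_0^2}+\frac{2\ve R_0}{c_0}+\frac{2C_{N,\psi}}m.
\]
Choosing $N$, $\ve$ and $m$ in this order, we make the right-hand side at most $r^2/2$. Then $\P(\|U'_N\|\le r)\ge\frac12$. The Cameron--Martin density is square integrable and independent of $y$, so the Cauchy--Schwarz inequality gives the claim.
\end{proof}

\subsubsection{The coupling and proof of Proposition \ref{p:memory}}
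Put $\Xi^y=\int_0^1\RR(U^y)\,dt$ and $\varphi(s)=(\log s+c_0/2)_+$. The function $\varphi$ is non-decreasing and Lipschitz on $[0,\infty)$, and $s\le e^{\varphi(s)-c_0/2}$. In the rest of this section $\Omega$ denotes the Wiener space over $[0,1]$.

\begin{lemma}[One step]\label{l:step}
Let $\KK\subset\BB$ be compact in $\Hs^\infty$ and let $\ve>0$. There are $r_0\in(0,1]$ and $L\ge c_0$ with the following property. For $y\in\KK$ and $y'\in\BB$ with $r=\|y'-y\|\in(0,r_0]$, there is a map $\Psi:\Omega\to\Omega$, jointly measurable in $(y,y',\omega)$, such that
\begin{enumerate}[{\rm(1)}]
\item $\Psi_*\P\ll\P$ and $\|\Psi_*\P-\P\|_{\rm TV}\le Lr$;
\item $D=r^{-1}\|U^{y'}_1\circ\Psi-U^y_1\|$ satisfies $\E\varphi(D)\le\ve$, and $\varphi(D)\le\Xi^y+L$ a.s.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y'=y+re$. The pair $(y,e)$ ranges in the product of $\KK$ with the closed unit ball of $\Hs^0$. This product is compact and metrizable when the ball carries its weak topology. For $h\in\mathscr C$ with shift $H$, set
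\[
U'=U^{y'}(\cdot+rH),\qquad\delta^h=r^{-1}(U'-U^y).
\]
Let $\rho^h$ solve \eqref{eq:lin} with $U=U^y$, $\rho_0=e$ and $f=G_hU^y$.

\emph{Step 1: A pathwise bound.} The process $\delta=\delta^h$ solves
\[
d\delta+[A\delta+B(U',\delta)+B(\delta,U^y)]\,dt=[G_hU^y+rG_h\delta]\,dt+\sum_nG_n\delta\circ d\beta^n_t.
\]
It therefore satisfies \eqref{eq:path} with $f=G_hU^y$. By \eqref{eq:energy}, for $0\le t\le t'\le1$,
\begin{equation}\label{eq:delta}
\|\delta_{t'}\|\le\big(\|\delta_t\|+C_h\sqrt{t'-t}\big)\exp\int_t^{t'}\RR(U^y).
\end{equation}
In particular $\varphi(\|\delta_1\|)\le\Xi^y+C_h'$, and these variables are uniformly integrable by Theorem \ref{t:global}(2). Moreover, \eqref{eq:path} shows that $\delta$ is bounded in probability in $\mathcal E=C([0,1];\Hs^0)\cap L^2(0,1;\Hs^1)$, uniformly in $(y,e,r)$.

\emph{Step 2: Let $y_i\to y$ in $\KK$, $e_i\rightharpoonup e$ and $r_i\to0$, with $y_i+r_ie_i\in\BB$. Then the corresponding processes $\delta^{h,i}$ satisfy $(\|\delta^{h,i}_1\|-\|\rho^h_1\|)_+\to0$ in probability.}

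Write $U=U^y$, $U^i=U^{y_i}$, $\delta=\delta^{h,i}$ and $U'=U^i+r_i\delta$. By \eqref{eq:path} and Step 1, both $U^i-U$ and $U'-U$ tend to zero in $\mathcal E$, in probability. The difference $\eta=\delta-\rho^h$ solves \eqref{eq:lin} with initial value $e_i-e$, which tends to zero in $\Hs^{-2}$, and with
\[
f=G_h(U'-U)-B(U'-U,\delta)-B(\delta,U^i-U).
\]
By Lemma \ref{l:basic}(2), $f\to0$ in $L^2(0,1;\Hs^{-3})$ in probability. So $\eta\to0$ in $L^2(0,1;\Hs^{-1})$. As $\eta$ is bounded in $L^2(0,1;\Hs^1)$, it also tends to zero in $L^2(0,1;\Hs^0)$, all in probability.

Now take $t'=1$ in \eqref{eq:delta} and average over $t\in[1-s,1]$:
\[
\|\delta_1\|\le\Big(\sup_{[1-s,1]}\|\rho^h\|+\frac1s\int_0^1\|\eta\|\,dt+C_h\sqrt s\Big)\exp\Big(s\sup_{[0,1]}\RR(U^i)\Big).
\]
The last supremum is bounded in probability by Theorem \ref{t:global}(1). Letting $i\to\infty$ and then $s\to0$ proves the claim.

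\emph{Step 3: Choice of the controls.} Fix $(y,e)$ and enumerate $\mathscr C=\{h^0=0,h^1,\dots\}$. By Proposition \ref{p:stab} and dominated convergence, $\E\min_{j\le m}\varphi(\|\rho^{h^j}_1\|)<\ve$ for some $m$. Partition $\Omega$ according to the minimizing index. Then approximate this partition by a partition $E_0,\dots,E_m$ whose sets are finite unions of boxes in finitely many Brownian increments. If the approximation is fine enough,
\[
\sum_{j\le m}\E\big[\one_{E_j}\varphi(\|\rho^{h^j}_1\|)\big]<\ve.
\]
By Step 2 and uniform integrability, the same inequality holds with $\delta^{h^j}_1$ in place of $\rho^{h^j}_1$, for all base points in a neighbourhood of $(y,e)$ and all small $r$. Finitely many such neighbourhoods cover the compact product. Using the first one that contains $(y,e)$, we define
\[
\Psi(\omega)=\omega+rH^j\qquad\text{for }\omega\in E_j.
\]
This gives (2).

\emph{Step 4: Proof of (1).} Absolute continuity follows from the Cameron--Martin theorem. A translation by $rH^j$ changes $\P$ by at most $Cr$ in total variation. Brownian increments have bounded densities, so $\P(\omega\in E_j,\ \omega+rH^j\notin E_j)\le Cr$. Hence, for every measurable $S\subset\Omega$,
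\[
\P(\Psi\in S)\le\sum_j\P(\omega+rH^j\in S\cap E_j)+Cr\le\P(S)+C'r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:memory}]
\emph{Step 1: Construction of the coupling.} By Theorem \ref{t:global}, there is a set $\KK\subset\BB$, compact in $\Hs^\infty$ and containing $0$, such that
\begin{equation}\label{eq:K}
\E\Big[\one_{\{U^y_1\notin\KK\}}\Big(c_0+\int_1^2\RR(U^y)\,dt\Big)\Big]\le\frac{c_0}{16}\qquad\text{for all }y\in\BB.
\end{equation}
Apply Lemma \ref{l:step} with this $\KK$ and $\ve=c_0/16$. For pairs $(y,y')$ not covered by the lemma put $\Psi={\rm id}$, and put $D=0$ if $y=y'$. In these cases $\varphi(D)\le\Xi^y+c_0$ by \eqref{eq:diff}.

Let $V_0=0$ and $V_0'=y\in\BB$. Given the past $\GG_n$, let $\Psi_n$ be the map associated with $(V_n,V_n')$. Draw a pair $(\omega_n,\omega_n')$ with both marginals equal to $\P$, in such a way that $\omega_n'$ is maximally coupled with $\Psi_n(\omega_n)$. This can be done measurably, see \cite[Section 1.2]{KS12}. Set
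\[
V_{n+1}=U_1^{V_n}(\omega_n),\qquad V_{n+1}'=U_1^{V_n'}(\omega_n').
\]
Both sequences are Markov chains with respect to $(\GG_n)$, with transition operator $\PP_1$. Put $r_n'=\|V_n-V_n'\|$ and $\varphi_n=\varphi(D(\omega_n))\one_{\{r_n'\le r_0\}}$. Then
\begin{equation}\label{eq:contr}
\begin{gathered}
\P(\omega_n'\ne\Psi_n(\omega_n)\mid\GG_n)\le Lr_n',\\
r_{n+1}'\le e^{\varphi_n-c_0/2}r_n'\quad\text{if }\omega_n'=\Psi_n(\omega_n)\text{ and }r_n'\le r_0.
\end{gathered}
\end{equation}

\emph{Step 2: The failure time.} By Theorem \ref{t:global}(2), every moment of $\varphi_n$ is bounded uniformly in $n$ and $y$. By Lemma \ref{l:step}(2) and \eqref{eq:K}, $\E[\varphi_n\mid\GG_{n-1}]\le c_0/8$ for $n\ge1$. The variables $\varphi_n-\E[\varphi_n\mid\GG_{n-1}]$ are martingale differences along the even indices and along the odd indices. So Burkholder's inequality gives, for $S_n=\sum_{j<n}\varphi_j$ and all $m,q\ge1$,
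\[
\P(S_n>c_0n/4+m)\le C_q(n+m)^{-q}.
\]

Let $\sigma$ be the first $n\ge1$ at which $S_n>c_0n/4+m$ or $\omega_{n-1}'\ne\Psi_{n-1}(\omega_{n-1})$. Suppose that $\|y\|\le r_*:=r_0e^{-2m}$. By \eqref{eq:contr} and induction, $r_n'\le r_0e^{-m-c_0n/4}$ on $\{\sigma>n\}$. Hence
\[
\P(\sigma=n)\le C_q(n+m)^{-q}+Le^{-m-c_0(n-1)/4}.
\]
Given $p$, take $q=p+2$ and fix $m$ so large that $\sum_n(1+n)^p\P(\sigma=n)\le\frac18$ for all such $y$. The Markov property at time $\sigma$ gives, for $\Phi\in\mathfrak L$ and $y\in\BB$ with $\|y\|\le r_*$,
\begin{equation}\label{eq:local}
|\PP_n\Phi(y)-\PP_n\Phi(0)|\le e^{-c_0n/4}+\sum_{j=1}^n\P(\sigma=j)\Delta_{n-j}.
\end{equation}

\emph{Step 3: Conclusion.} Let $N$ and $\alpha$ be given by Lemma \ref{l:irr} for the radius $r_*$. Put $W(n)=(1+n/b)^p$, where $b\ge1$ is so large that $\vartheta:=W(N)(1-3\alpha/4)<1$. Note that $W(i+j)\le W(i)W(j)$ and $W(j)\le(1+j)^p$. Set $\Delta_n^*=\max_{j\le n}W(j)\Delta_j$. Then $W(n)$ times the right-hand side of \eqref{eq:local} is at most $C+\Delta_n^*/8$.

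For each starting point in $\BB$, split the law at time $N$ into a part of mass $\alpha$ carried by $\{\|y\|\le r_*\}$ and a remainder carried by $\BB$. Compare two parts of the first kind through the point $0$, using \eqref{eq:local} twice. This gives
\[
W(n+N)\Delta_{n+N}\le W(N)\Big[(1-\alpha)\Delta_n^*+2\alpha\big(C+\tfrac18\Delta_n^*\big)\Big]\le\vartheta\Delta_n^*+C'.
\]
Since $\vartheta<1$ and $\Delta_n\le2$, the sequence $\Delta_n^*$ is bounded.
\end{proof}

\appendix

\section{The Lie algebra of the noise}\label{s:app}

Here we prove Proposition \ref{p:Lie}. Let $\gb$ be the closure of $\g$, under pointwise convergence, in the space of continuous operators on $\Hs^\infty$. Composition is separately continuous in this topology, so $\gb$ is again a Lie algebra.

Let $\V$ be the space of trigonometric polynomials $v$ with $(v,0)\in\Hs^\infty$. For $a,b\in\V$ define
\[
(a\wedge b)(v,\theta)=\big(a\la b,v\ra-b\la a,v\ra,\,0\big).
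\]
If $K$ is skew-symmetric and preserves $\V$, then
\begin{equation}\label{eq:wedge}
[K,a\wedge b]=Ka\wedge b+a\wedge Kb.
\end{equation}

We complexify all spaces and extend $\la\cdot,\cdot\ra$ bilinearly. For $k\in\Z^2$ put $e_{k,m}=e^{ik\cdot x_\h}\cos mx_3$. The space $\V_{\mathbb C}$ is spanned by the \emph{barotropic} modes $b_k=|k|^{-1}k^\perp e_{k,0}$ with $k\ne0$, and by the \emph{baroclinic} modes $c\,e_{k,m}$ with $c\in\mathbb C^2$ and $m\ge1$. We call $m$ the level of the mode. The complex span of \eqref{eq:eight} is that of the fields
\[
\xi_q=e^{iq\cdot x_\h}(q^\perp,0),\qquad\eta_q=e^{iq\cdot x_\h}(q\cos x_3,-i\sin x_3),
\]
where, as always below, $q$ is one of the four unit vectors of $\Z^2$. So $S_q=G_{\xi_q}$ and $T_q=G_{\eta_q}$ belong to $\g_{\mathbb C}$. Direct computation gives
\begin{align}
S_qb_k&=i(q^\perp\cdot k)\frac{k\cdot(k+q)}{|k||k+q|}\,b_{k+q}\qquad(\text{zero if }k=-q),\label{eq:S0}\\
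S_q(c\,e_{k,m})&=i(q^\perp\cdot k)\,c\,e_{k+q,m}\qquad(m\ge1),\label{eq:S1}\\
T_q(c\,e_{k,m})&=\tfrac i2\,\p\big[(q\cdot k-m)\,c\,e_{k+q,m+1}+(q\cdot k+m)\,c\,e_{k+q,m-1}\big],\label{eq:T}
\end{align}
where $e_{k,-1}=e_{k,1}$. Call the step $k\mapsto k+q$ \emph{admissible} if $q^\perp\cdot k\ne0$. For such a step the coefficients in \eqref{eq:S0} and \eqref{eq:S1} are non-zero. Any two points of $\Z^2\setminus\{0\}$ are joined by admissible steps.

\begin{lemma}[Rotations]\label{l:rot}
We have $a\wedge b\in\gb$ for all $a,b\in\V$.
\end{lemma}

\begin{proof}
\emph{Step 1: Two compact multipliers.} Let $\mathsf D_j=-\frac14[S_q,S_{-q}]$, where $q$ is the $j$-th coordinate vector and $j=1,2$. The fields $\xi_q$ and $\xi_{-q}$ commute, so $\mathsf D_j$ vanishes on baroclinic modes and on temperatures. On barotropic modes the projection $\p$ intervenes, and \eqref{eq:S0} gives
\[
[S_q,S_{-q}]b_k=\frac{(q^\perp\cdot k)^4}{|k|^2}\Big(\frac1{|k+q|^2}-\frac1{|k-q|^2}\Big)b_k,
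\]
read as zero if $k=\pm q$. Thus $\mathsf D_jb_k=d_j(k)b_k$, where, with $N=|k|^2+1$,
\[
d_1(k)=\frac{k_1k_2^4}{|k|^2(N^2-4k_1^2)},\qquad d_2(k)=\frac{k_2k_1^4}{|k|^2(N^2-4k_2^2)},
\]
and both vanish on the axes. The function $d=(d_1,d_2)$ is odd and tends to zero at infinity.

We claim that the value $(\frac1{10},\frac1{10})$ is taken only at $k_*=(1,1)$. If $d(k)$ has this value, then $k_1,k_2\ge1$, and $t^3(N^2-4t^2)$ takes the same value at $t=k_1$ and $t=k_2$. This function of $t$ is strictly increasing on $(0,\max_jk_j]$, because there $N\ge t^2+2$ and $3(t^2+2)^2>20t^2$. So $k_1=k_2=t$. Then $d_1(k)=t^3/(8t^4+2)$, which equals $\frac1{10}$ for $t=1$ and is less than $\frac1{16}$ for $t\ge2$.

\emph{Step 2: An operator of rank two.} Take $q=(1,0)$ and consider the matrix of $T_q$ in the Fourier basis. No entry links two barotropic modes. So the commuting pair $({\rm ad}\,\mathsf D_1,{\rm ad}\,\mathsf D_2)$ multiplies each entry by a point of the compact set $\Sigma=\{0\}\cup\{d(k):k\ne0\}$. This point is $d(k_*)$ exactly for the entries in the row of $b_{k_*}$ and in the column of $b_{-k_*}$.

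As $d(k_*)$ is isolated in $\Sigma$, there are polynomials $p_j$ converging uniformly on $\Sigma$ to the indicator function of $d(k_*)$. The matrix of $T_q$ is banded and its entries grow linearly. So $p_j({\rm ad}\,\mathsf D_1,{\rm ad}\,\mathsf D_2)T_q\in\g_{\mathbb C}$ converges pointwise on $\Hs^\infty$ to the operator formed by that row and that column. By skew-symmetry and $\la b_k,b_{-k}\ra=-1$, this operator is $b_{k_*}\wedge T_qb_{-k_*}$. From \eqref{eq:T} we conclude that
\[
b_{k_*}\wedge k_*^\perp e_{(0,-1),1}\in\gb_{\mathbb C}.
\]

\emph{Step 3: All rotations of a three-dimensional space.} Suppose that $z$ is baroclinic and $b_{k_*}\wedge z\in\gb_{\mathbb C}$. By \eqref{eq:wedge}, $S_qb_{k_*}\wedge z+b_{k_*}\wedge S_qz\in\gb_{\mathbb C}$ for every $q$. The two summands are joint eigenvectors of ${\rm ad}\,\mathsf D_1$ and ${\rm ad}\,\mathsf D_2$, with the different eigenvalues $d(k_*+q)$ and $d(k_*)$. Hence $b_{k_*}\wedge S_qz\in\gb_{\mathbb C}$.

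Using admissible steps we get $b_{k_*}\wedge k_*^\perp e_{k,1}\in\gb_{\mathbb C}$ for all $k\ne0$. Let $a={\rm Re}\,b_{k_*}$, $z=k_*^\perp\cos x_1\cos x_3$ and $z'=k_*^\perp\sin x_1\cos x_3$. Taking real parts shows that $a\wedge z$ and $a\wedge z'$ belong to $\gb$. Their bracket is $-\|a\|^2z\wedge z'$. So $W_0={\rm span}\{a,z,z'\}$ satisfies $W_0\wedge W_0\subset\gb$.

\emph{Step 4: Enlarging the space.} Let $W\subset\V$ be a subspace with $3\le\dim W<\infty$ and $W\wedge W\subset\gb$. Let $G$ be the transport operator of one of the fields \eqref{eq:eight}, and let $y\in W$ be a unit vector. We show that $W+\R Gy$ has the same property as $W$.

Complete $y$ to an orthonormal triple $y,y',y''$ in $W$. Let $\zeta$ and $\zeta'$ be the components of $Gy$ and $Gy'$ orthogonal to $W$. By \eqref{eq:wedge}, $\zeta\wedge y'+y\wedge\zeta'\in\gb$. The operator $y''\wedge y'$ maps $y'$ to $y''$ and annihilates $y,\zeta,\zeta'$. Bracketing with it gives $\zeta\wedge y''\in\gb$. Further brackets with $W\wedge W$ give $\zeta\wedge W\subset\gb$, as required.

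By induction, $W_\infty\wedge W_\infty\subset\gb$, where $W_\infty$ is the smallest subspace of $\V$ that contains $W_0$ and is invariant under the eight operators.

\emph{Step 5: $W_\infty=\V$.} The complexification of $W_\infty$ is invariant under $S_q$, $T_q$ and $\mathsf D_1$, and it contains $2a=b_{k_*}-b_{-k_*}$. So it contains $b_{k_*}$, and by \eqref{eq:S0} it contains all $b_k$. Applying $T_q$ to $b_{\pm q}$ gives $q^\perp e_{0,1}$ and $q^\perp e_{2q,1}$ for every $q$. By \eqref{eq:S1}, all modes of level one follow.

Suppose that all modes up to level $m\ge1$ are present. Given $k$, choose $q$ with $q\cdot k\ne m+1$. Then \eqref{eq:T}, applied to $c\,e_{k-q,m}$, yields $c\,e_{k,m+1}$. So all levels are present.
\end{proof}

The temperature is not affected by the pressure, and for it we need the ordinary Lie algebra of the vector fields.

\begin{lemma}[Vector fields]\label{l:fields}
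The Lie algebra $\mathfrak l$ of vector fields generated by \eqref{eq:eight} contains all trigonometric polynomials in $\X$.
\end{lemma}

\begin{proof}
We identify a field in $\X$ with its horizontal part, and define $\xi_l=l^\perp e_{l,0}$ for all $l\ne0$. Since $[\xi_k,\xi_l]=i(k^\perp\cdot l)\xi_{k+l}$, admissible steps show that all $\xi_l$ belong to $\mathfrak l_{\mathbb C}$. For $m\ge1$,
\begin{align}
[\xi_l,c\,e_{k,m}]&=i\big((l^\perp\cdot k)c-(c\cdot l)l^\perp\big)e_{k+l,m},\label{eq:b1}\\
[\eta_q,q\,e_{0,m}]&=\tfrac i2\big((m-1)\,q\,e_{q,m-1}-(m+1)\,q\,e_{q,m+1}\big).\label{eq:b2}
\end{align}
Suppose that $\mathfrak l_{\mathbb C}$ contains all levels below $m$, as well as $q\,e_{q,m}$ for every $q$. This is true for $m=1$. We use \eqref{eq:b1} three times.
\begin{itemize}
\item With $c=k=q$ and $l=-q$ we get $q^\perp e_{0,m}$, and hence all $c\,e_{0,m}$.
\item With $k=0$ and $c=l$ we get $l^\perp e_{l,m}$ for all $l\ne0$.
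\item Given $k'\ne0$, choose $q$ not parallel to $k'$, and take $c=k=q$ and $l=k'-q$. We get a mode $c'e_{k',m}$ with $c'\cdot k'=i(l^\perp\cdot q)\ne0$.
\end{itemize}
So all of level $m$ is present. Now \eqref{eq:b2} gives $q\,e_{q,m+1}$, which closes the induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:Lie}]
(1) Let $U=(v,\theta)$. By Lemma \ref{l:fields} and density we may assume $h\in\mathfrak l$. Write $h$ as a Lie polynomial in the eight fields, and let $K\in\g$ be the same polynomial in their transport operators. Both $K$ and $G_h$ are skew-symmetric and act separately on $v$ and $\theta$. On $\theta$ they agree. Hence $(G_h-K)U=(z,0)$ with $\la z,v\ra=0$.

If $v=0$, then $z=0$. Otherwise $(z,0)=\|v\|^{-2}(z\wedge v)U$. Approximating $z$ and $v$ by elements of $\V$ and using Lemma \ref{l:rot}, we see that $(z,0)$ lies in the $L^2$-closure of $\g U$.

(2) Let $y=(v,\theta)$. The eight fields span $\R^3$ at almost every point, so $\nabla\theta=0$. As $\theta$ is odd, $\theta=0$. Moreover, $y$ is orthogonal to $G_n\psi$ for all $n$ and all $\psi\in\Hs^\infty$. Hence it is orthogonal to $K\psi$ for all $K\in\gb$. Given $a\in\V$, choose a unit vector $b\in\V$ orthogonal to $a$, and take $K=a\wedge b$ and $\psi=(b,0)$. This gives $\la v,a\ra=0$, so $v=0$.
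\end{proof}

\end{document}
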